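\documentclass{amsart}
\usepackage{amssymb,mathrsfs,bm}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\NL}{\textup{(NL$_+$)}}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\inv}{inv}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}
\title[Convolution of hypergeometric arithmetic $\mathscr{D}$-modules]{A direct proof of the convolution theorem for hypergeometric arithmetic $\mathscr{D}$-modules.}
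\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Miyatani's theorem that a hypergeometric arithmetic $\sD$-module with non-integral, non-Liouville parameter differences is a multiplicative convolution of modules of rank one. The convolution is computed from its definition as a two-term complex of Laurent series. The power series give the hypergeometric module, and the polar parts are acyclic. The proof uses neither the Fourier transform nor induction, and it works under a weaker hypothesis.
\end{abstract}

\maketitle

\section{Introduction.}

Katz \cite[5.3.1]{Katz} showed that a hypergeometric $\sD$-module on $\mathbb{G}_{\mathrm m}$ over $\mathbb{C}$ can be built one parameter at a time. As long as no difference $\alpha_i-\beta_j$ of parameters is an integer, adding a parameter amounts to a multiplicative convolution $\ast$ with a module of rank one.

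Miyatani carried this over to Berthelot's arithmetic $\sD$-modules. He attached a module $\sH_\pi(\balpha;\bbeta)$ to $p$-adic parameters and proved the convolution formula, first for parameters coming from characters of the residue field \cite[3.2.5]{Mi20}, and later in the following generality.

\begin{theorem*}[Miyatani {\cite[\S3.1]{Mi22}}]
Let $\balpha\in\bZ_p^m$ and $\bbeta\in\bZ_p^n$, and suppose that no $\alpha_i-\beta_j$ is an integer or a $p$-adic Liouville number. Then
\begin{align*}
\sH_\pi(\balpha;\bbeta)&\cong\sH_\pi(\alpha_2,\dots,\alpha_m;\bbeta)\ast\sH_\pi(\alpha_1;\emptyset)&&\text{if }m\geq1,\\
\sH_\pi(\balpha;\bbeta)&\cong\sH_\pi(\balpha;\beta_2,\dots,\beta_n)\ast\sH_\pi(\emptyset;\beta_1)&&\text{if }n\geq1.
\end{align*}
\end{theorem*}

Here every module is placed in degree zero. For the shift $[-1]$ printed in \cite{Mi22}, see Remark \ref{rem:shift}.

The proof in \cite{Mi22} is an induction on $m+n$. After a Kummer twist, base change and the projection formula turn the convolution into a geometric Fourier transform, which is evaluated by Noot-Huyghe's comparison theorem \cite{NH}. This requires identifying the direct image of a hypergeometric module under $\mathbb{G}_{\mathrm m}\hookrightarrow\mathbb{A}^1$, which is done by a reduction from \cite{Mi20} followed by separate estimates for injectivity and surjectivity.

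\medskip
The purpose of this article is to replace that chain by one computation. Write the operator of the first factor as $P(x\partial)-xQ(x\partial)$. By the definition of $\ast$, the first convolution above is the complex
\[
\sE\xrightarrow{\ P(t\partial_t)\,t-Q(t\partial_t)\ }\sE,
\]
where $\sE$ consists of the overconvergent Laurent series in $t$ multiplied by the symbol $e=(xt)^{\alpha_1}\exp(-\pi xt)$. The power series form the free $\sD^\dag$-module generated by $e$, and there the complex is the defining presentation of $\sH_\pi(\balpha;\bbeta)$. On the polar parts the differential is a bidiagonal matrix, which we invert. Besides the definitions, we use only Tate's acyclicity theorem and Berthelot's flatness theorem. Only the differences that involve the removed parameter need a hypothesis, and only half of the non-Liouville condition is used (Theorem \ref{thm:main}).

Several ingredients come from earlier work. Modules such as $\sE$ go back to Dwork \cite{Dwork}; see \cite{FLWZ} for their use with arithmetic $\sD$-modules. The identification of differential operators with power series in $t$ is the calculation underlying the $p$-adic Fourier transform \cite[\S4]{NH}, \cite[\S4]{KeW}. Our bidiagonal system is, up to normalization, the recurrence solved in \cite[\S2.3]{Mi22}, and the passage from the first formula to the second by inversion is also taken from there. The closest method is that of Liu and Zhang \cite{LZ}. For GKZ systems, they compare a twisted de Rham complex with exponents in a cone to the complex on the whole torus, and they conjugate by an exponential as we do in Lemma \ref{lem:polar}. No result of these papers is used in our proof.

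\medskip
The article is arranged as follows. Section 1 recalls the operations on arithmetic $\sD$-modules and derives the complex above. Section 2 introduces the hypergeometric modules and treats the polar parts. Section 3 proves the theorem.

\subsection*{Conventions and Notations.}
Let $K$ be a finite extension of $\bQ_p$, with ring of integers $V$ and with $|p|=p^{-1}$. We fix $\pi\in K$ with $|\pi|=p^{-1/(p-1)}$; the element $\pi$ of \cite{Mi22} has this property. Legendre's formula gives
\begin{equation}\label{eq:legendre}
1\leq|k!/\pi^k|\leq p(k+1)\qquad(k\geq0).
\end{equation}
A sequence of non-negative real numbers is \emph{subexponential} if it is $O(\rho^k)$ for every $\rho>1$. We put $D^{[k]}=D^k/k!$ for an operator $D$, and use the same notation with multi-indices. For a multi-index $k$, we write $|k|_1$ for the sum of the archimedean absolute values of its entries.

\section{Arithmetic $\sD$-modules on tori.}

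\subsection{Cohomological operations.}

\begin{para}
Put $X=\widehat{\mathbb{P}^1_V}$, with coordinate $x$, and put $\partial=\partial_x$ and $\theta=x\partial$. Let $f\colon Y\to X^2$ be the blow-up along the sections $(0,\infty)$ and $(\infty,0)$. The multiplication $(x_1,x_2)\mapsto x_1x_2$ extends to a morphism $\lambda\colon Y\to X$.

Each $Z\in\{X,X^2,Y\}$ is a smooth toric compactification of a split torus. If $T$ is the boundary divisor of its special fiber, we abbreviate Berthelot's sheaves \cite[4.2.4, 4.2.5]{Be} to
\[
\sO_Z=\sO_{Z,\bQ}({}^\dag T),\qquad \sD_Z=\sD^\dag_{Z,\bQ}({}^\dag T).
\]
Thus all functions and operators are overconvergent along the boundary.
\end{para}

\begin{para}\label{para:operations}
On coherent complexes one has, by definition \cite[1.1.6]{Ca06},
\[
f^!\sM=\sD_{Y\to X^2}\otimes^{\mathbb L}_{f^{-1}\sD_{X^2}}f^{-1}\sM,\qquad
\lambda_+\sN=\mathbb{R}\lambda_*\big(\sD_{X\leftarrow Y}\otimes^{\mathbb L}_{\sD_Y}\sN\big).
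\]
The transfer bimodules $\sD_{Y\to Z}$ are described in \ref{para:basis}. The bimodule $\sD_{X\leftarrow Y}$ is obtained from $\sD_{Y\to X}$ by exchanging left and right by means of the canonical sheaves.

The exterior product $\boxtimes$ is the derived completed tensor product of the two unshifted pull-backs to $X^2$ \cite[2.3.3, (2.3.5.2)]{Ca15}. At each level and modulo each power of $p$, the two pull-backs of the ring of operators are locally free over the functions, and their tensor product is the ring of operators on $X^2$. Hence $\sD_X\boxtimes\sD_X=\sD_{X^2}$, and $\boxtimes$ is computed termwise on bounded complexes of finite free modules.
\end{para}

\begin{lemma}\label{lem:injective}
Right multiplication by a non-zero $L\in K[x,x^{-1}]\langle\partial\rangle$ is injective on $\sD_X$.
\end{lemma}

\begin{proof}
By analytic continuation, a section of $\sD_X$ is determined by its restriction to the formal torus. There $\sD_X$ equals $\sD^\dag_{\bQ}$, which is flat over $\widehat{\sD}^{(0)}_{\bQ}$ on both sides \cite[3.5.3, 3.5.4]{Be}. The latter ring contains $L$. It has no zero divisors, because the reduction of $\widehat{\sD}^{(0)}$ modulo the maximal ideal of $V$ has none, as one sees on principal symbols.
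\end{proof}

\subsection{Series expansions.}

\begin{para}\label{para:basis}
By \emph{monomial coordinates} on $Z$ we mean a basis $y=(y_i)$ of the character group of its torus. For an affine open $U\subset Z$ and $r>1$ in $p^{\bQ}$, let $U_r\subset U_K$ be the affinoid on which $r^{-1}\leq|y_i|\leq r$ for all $i$, and let $\|\cdot\|_r$ be its supremum norm. Then $\sO_Z(U)$ is the inductive limit, as $r\to1$, of the rings of analytic functions on $U_r$. A family $(a_k)$ in $\sO_Z(U)$, indexed by a subset of $\bZ$ or $\bZ^2$, is \emph{small} if
\[
\|a_k\|_r\leq C\eta^{|k|_1}\quad\text{for all $k$, for some $r>1$, $0<\eta<1$ and $C>0$.}
\]
This does not depend on $y$. We call $(b_k)$ a \emph{$\dag$-basis} of an $\sO_Z$-module if its sections over sufficiently small affine opens are exactly the sums $\sum a_kb_k$ with $(a_k)$ small, the $a_k$ being unique. In all our examples the sections form an inductive limit of Banach spaces, such a sum converges in one of them, and products may be computed termwise.

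The scheme $Z$ is covered by affine spaces with monomial coordinates $y$. On such a chart, an operator of level $\mu$ is by definition a sum $\sum a_k\lfloor k/p^\mu\rfloor!\,\partial_y^{[k]}$ in which $a_k\to0$ on the locus $|\prod y_i|\geq p^{-1/p^{\mu+1}}$. Taking the union over $\mu$ and using \eqref{eq:legendre}, we see that $(\partial_y^{[k]})$ is a $\dag$-basis of $\sD_Z$ on the chart. The transfer bimodule $\sD_{Y\to Z}$ is defined in the same way with coefficients on $Y$. So above the chart it has the $\dag$-basis $(1\otimes\partial_y^{[k]})$ over $\sO_Y$.
\end{para}

\begin{definition}
A matrix $(c_{lk})$ of Laurent polynomials in $y$ over $K$ is \emph{tame} if $c_{lk}=0$ for $|l|_1>|k|_1$ and if, uniformly in $l$, the exponents occurring in $c_{lk}$ are $O(|k|_1+1)$ and the norms of its coefficients are bounded by a subexponential function of $|k|_1$.
\end{definition}

The next lemma handles every change of basis in this article.

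\begin{lemma}\label{lem:tame}
Let $(b_k)$ be a $\dag$-basis, and put $b'_k=\sum_lc_{lk}b_l$. If $(c_{lk})$ is tame and has a tame inverse, then $(b'_k)$ is a $\dag$-basis.
\end{lemma}

\begin{proof}
There is an $N$ such that $\|c_{lk}\|_r=O(r^{N|k|_1})$ for each $r>1$, and likewise for the inverse matrix. Suppose that $\|a_k\|_r\leq C\eta^{|k|_1}$. This remains true when $r$ is decreased, so we may assume that $r^{2N}\eta<1$. Then $a'_l=\sum_kc_{lk}a_k$ converges and has norm $O((r^N\eta)^{|l|_1})$. Thus the matrix, and similarly its inverse, preserves small families. The same bounds allow us to rearrange the double sums. Hence the two maps are mutually inverse, and $\sum a_kb'_k=\sum a'_lb_l$.
\end{proof}

\begin{para}\label{para:monomial}
Let $y$ and $z$ be two systems of monomial coordinates. The operator $z^k\partial_z^{[k]}=\prod_i\binom{z_i\partial_{z_i}}{k_i}$ is an integer-valued polynomial of degree $|k|_1$ in the $y_j\partial_{y_j}$. It is therefore a $\bZ$-linear combination of the $y^l\partial_y^{[l]}$ with $|l|_1\leq|k|_1$, and the same holds with $y$ and $z$ exchanged. By Lemma \ref{lem:tame}, the $\dag$-bases of \ref{para:basis} are valid on all charts, for any monomial coordinates. Taking $(x_1,x_2)$, we get $\sD_{Y\to X^2}=\sD_Y$.
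\end{para}

\subsection{Multiplicative convolutions.}

\begin{definition}
For $\sM,\sN\in D^{\mathrm b}_{\mathrm{coh}}(\sD_X)$, put $\sM\ast\sN=\lambda_+f^!(\sM\boxtimes\sN)\in D^{\mathrm b}(\sD_X)$.
\end{definition}

This is the definition in \cite[\S1.3]{Mi22}. The smooth modification of $X^2$ on which the multiplication extends is left unspecified there, the choice being immaterial (cf.\ \cite[\S2]{NH}). We have taken the standard one.

\begin{para}\label{para:transfer}
On $Y$ we use the monomial coordinates $x=x_1x_2$ and $t=x_1^{-1}$. Then $\lambda(x,t)=x$, and
\[
x_1=t^{-1},\qquad x_1\partial_{x_1}=\theta-t\partial_t,\qquad x_2=xt,\qquad x_2\partial_{x_2}=\theta.
\]
Let $\sT\subset\sD_Y$ be the centralizer of $t$. It has the $\dag$-basis $(\partial^{[k]})_{k\geq0}$ and contains $\lambda^{-1}\sD_X$. Since $\partial_t^{[k]}=k^{-1}\partial_t^{[k-1]}\partial_t$ and $|k^{-1}|\leq k$, we have $\sD_Y=\sT\oplus\sD_Y\,t\partial_t$, and hence $\sD_{Y\to X}=\sD_Y/\sD_Y\,t\partial_t$.

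Trivialize the canonical sheaves by the invariant forms. Left and right are then exchanged by the adjoint, the anti-automorphism that fixes the functions and negates $\theta$ and $t\partial_t$. The adjoint preserves $\sT$. Therefore
\[
\sD_{X\leftarrow Y}=\sD_Y/t\partial_t\,\sD_Y\cong\sT,
\]
where $\lambda^{-1}\sD_X$ acts on the quotient by left multiplication and $\sD_Y$ by right multiplication.
\end{para}

\begin{para}\label{para:kernel}
Fix $\gamma\in\bZ_p$, and put $\partial_\gamma=\partial-\gamma/x$ and $\nabla=\partial_\gamma+\pi t$. The Leibniz and binomial formulas give
\begin{equation}\label{eq:twist}
\partial_\gamma^{[k]}=\sum_{i=0}^k\binom{-\gamma}{i}x^{-i}\,\partial^{[k-i]}
=\sum_{i=0}^k\frac{(-\pi t)^i}{i!}\,\nabla^{[k-i]}.
\end{equation}
Both matrices have coefficients in $V$, so they are tame. Their inverses are obtained by changing the signs of $\gamma$ and $\pi$. Thus $(\partial_\gamma^{[k]})$ is a $\dag$-basis of $\sD_X$, and $(\nabla^{[k]})$ is a $\dag$-basis of $\sT$.

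Since $\nabla^{[k-1]}\nabla=k\nabla^{[k]}$, right multiplication by $\nabla$ is injective on $\sT$, and its image consists of the series in the $\nabla^{[k]}$ without constant term. So $\sT/\sT\nabla=\sO_Ye$ is free over $\sO_Y$ on the class $e$ of $1$. We define a $\sD_X$-module $\sE$ and an operator $\tau$ on it by
\[
\sE=\lambda_*(\sO_Ye),\qquad \tau(ae)=\Big(t\frac{\partial a}{\partial t}+(\gamma-\pi xt)a\Big)e.
\]
One may think of $e$ as $(xt)^\gamma\exp(-\pi xt)$ and of $\tau$ as $t\partial_t$.
\end{para}

\begin{lemma}\label{lem:series}
\textup{(i)} We have $R^i\lambda_*\sO_Y=0$ for $i>0$, and $(t^ke)_{k\in\bZ}$ is a $\dag$-basis of $\sE$.

\textup{(ii)} The map $D\mapsto De$ is an isomorphism of $\sD_X$ onto the subsheaf $\sE_+\subset\sE$ of series in the $t^ke$ with $k\geq0$.
\end{lemma}

\begin{proof}
(i) Let $G_r$ be the affinoid $r^{-1}\leq|x|,|t|\leq r$, and let $\mathrm{sp}\colon G_r\to Y$ be the specialization map. Then $\sO_Y=\varinjlim_r\mathrm{sp}_*\sO_{G_r}$. The inverse image in $G_r$ of an affine open of $Y$ is affinoid. So is the inverse image of an affine open $U\subset X$, which is $U_r\times\{r^{-1}\leq|t|\leq r\}$. By Tate's theorem, the structure sheaf of an affinoid has no higher cohomology. Hence $\mathbb{R}\lambda_*\mathrm{sp}_*\sO_{G_r}$ is concentrated in degree zero, and its sections over $U$ are the series $\sum a_kt^k$ with $\|a_k\|_r\,r^{|k|_1}\to0$. Now pass to the inductive limit, which commutes with cohomology on a noetherian space.

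(ii) By \eqref{eq:twist}, the map sends $\sum a_k\partial_\gamma^{[k]}$ to $\sum a_k\frac{(-\pi)^k}{k!}t^ke$. The claim follows from \eqref{eq:legendre}.
\end{proof}

\begin{proposition}\label{prop:convolution}
The operators $t$ and $\tau$ on $\sE$ are $\sD_X$-linear. Let $P$ and $Q$ be non-zero polynomials over $K$, and put
\[
L=P(\theta)-xQ(\theta),\qquad M=\theta-\gamma+\pi x,\qquad \Phi=P(\tau)\circ t-Q(\tau).
\]
Then $(\sD_X/\sD_XL)\ast(\sD_X/\sD_XM)$ is isomorphic to the complex $\sE\xrightarrow{\Phi}\sE$ in degrees $-1$ and $0$.
\end{proposition}

\begin{proof}
Let $L_1$ be $L$ written in the variable $x_1$, and let $M_2$ be $M$ written in $x_2$. Lemma \ref{lem:injective} gives a two-term free resolution of each factor. By \ref{para:operations} and \ref{para:monomial}, the pull-back by $f^!$ of the exterior product is the Koszul complex, in degrees $-2$ to $0$, of the commuting right multiplications by $L_1$ and $M_2$ on $\sD_Y$. Tensoring with $\sD_{X\leftarrow Y}$ gives the same Koszul complex on $\sD_Y/t\partial_t\sD_Y\cong\sT$.

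Now $M_2=x\nabla$. By \ref{para:kernel}, it acts injectively on $\sT$ with cokernel $\sO_Ye$. The Koszul complex is therefore quasi-isomorphic to the complex $\sO_Ye\to\sO_Ye$ in degrees $-1$ and $0$ given by the right action of $L_1$.

The operators $x_1$ and $x_1\partial_{x_1}$ commute with $M_2$, so they act on $\sO_Ye$ from the right by $\lambda^{-1}\sD_X$-linear maps. The first acts as $t^{-1}$. The second acts as $\tau$, because for a function $a$ we have in $\sD_Y$
\[
a\,(\theta-t\partial_t)=\Big(t\frac{\partial a}{\partial t}+(\gamma-\pi xt)a\Big)+aM_2-t\partial_t\circ a,
\]
and the last two terms vanish in $\sO_Ye$. This proves the first assertion. It also shows that $L_1$ acts as $P(\tau)-Q(\tau)\circ t^{-1}=\Phi\circ t^{-1}$. Since $t$ is an automorphism, we conclude by applying $\mathbb{R}\lambda_*$ and Lemma \ref{lem:series} (i).
\end{proof}

\section{Hypergeometric arithmetic $\sD$-modules.}

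\subsection{Definition and symmetry.}

\begin{definition}[\cite{Mi20,Mi22}]
For $\balpha\in\bZ_p^m$ and $\bbeta\in\bZ_p^n$, put
\[
\Hyp_\pi(\balpha;\bbeta)=\prod_{i=1}^m(\theta-\alpha_i)-(-1)^{m+np}\pi^{m-n}x\prod_{j=1}^n(\theta-\beta_j)
\]
and $\sH_\pi(\balpha;\bbeta)=\sD_X/\sD_X\Hyp_\pi(\balpha;\bbeta)$.
\end{definition}

In \cite{Mi22} this coherent sheaf is identified with its module of global sections. Note that $\Hyp_\pi(\gamma;\emptyset)$ is the operator $M$ of Proposition \ref{prop:convolution}.

\begin{para}\label{para:inversion}
The involution $\inv\colon x\mapsto x^{-1}$ of $X$ sends $\theta$ to $-\theta$. Substituting, we find that it sends $\Hyp_\pi(\balpha;\bbeta)$ to $\pm\pi^{m-n}x^{-1}\Hyp_{(-1)^p\pi}(-\bbeta;-\balpha)$. Moreover, $\inv\times\inv$ exchanges the two centers of the blow-up, so it lifts to an involution of $Y$ compatible with $\lambda$. By transport of structure,
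\[
\inv^*\sH_\pi(\balpha;\bbeta)\cong\sH_{(-1)^p\pi}(-\bbeta;-\balpha),\qquad
\inv^*(\sM\ast\sN)\cong\inv^*\sM\ast\inv^*\sN.
\]
\end{para}

\subsection{$p$-adic Liouville numbers.}

\begin{definition}
An element $\delta\in\bZ_p$ satisfies \NL{} if it is not a positive integer and the sequence $(|\delta-k|^{-1})_{k\geq1}$ is subexponential.
\end{definition}

An element $\delta\in\bZ_p\setminus\bZ$ is non-Liouville in the sense of \cite{Mi22} when both $\sum_k z^k/(\delta-k)$ and $\sum_k z^k/(\delta+k)$ converge for $|z|<1$. This says precisely that both $\delta$ and $-\delta$ satisfy \NL.

Estimates of the following kind are classical; compare \cite{Clark} and \cite[\S13.1]{KeB}.

\begin{lemma}\label{lem:products}
Let $\delta\in\bZ_p$, let $l\leq k$ be integers, and put $d=k-l$. Then
\[
\Big|\prod_{i=l}^{k-1}(\delta-i)\Big|\leq|d!|,\qquad
\Big|\prod_{i=l}^{k}(\delta-i)\Big|\geq|d!|\min_{l\leq i\leq k}|\delta-i|.
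\]
\end{lemma}

\begin{proof}
The first product is $d!\binom{\delta-l}{d}$, which lies in $d!\,\bZ_p$. For the second, let the minimum be attained at $i_0$. Then $|\delta-i|\geq|i-i_0|$ for $l\leq i\leq k$, by the ultrametric inequality. So the product of the factors with $i\neq i_0$ has norm at least $|(i_0-l)!\,(k-i_0)!|\geq|d!|$.
\end{proof}

\subsection{A lemma on polar parts.}

\begin{para}\label{para:setting}
Let $\balpha\in\bZ_p^m$ and $\bbeta\in\bZ_p^n$ with $m\geq1$. We form $\sE$ and $\Phi$ with
\[
\gamma=\alpha_1,\qquad P(s)=\prod_{i=2}^m(s-\alpha_i),\qquad Q(s)=(-1)^{m-1+np}\pi^{m-1-n}\prod_{j=1}^n(s-\beta_j).
\]
With this choice,
\begin{equation}\label{eq:operators}
\begin{aligned}
\Hyp_\pi(\alpha_2,\dots,\alpha_m;\bbeta)&=P(\theta)-xQ(\theta),\\
\Hyp_\pi(\balpha;\bbeta)&=(\theta-\gamma)P(\theta)+\pi xQ(\theta).
\end{aligned}
\end{equation}
The submodule $\sE_+$ is stable under $t$ and $\tau$, and hence under $\Phi$.
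\end{para}

\begin{lemma}\label{lem:polar}
If $\alpha_1-\beta_j$ satisfies \NL{} for every $j$, then $\Phi$ is bijective on $\sE/\sE_+$.
\end{lemma}

\begin{proof}
The quotient has the $\dag$-basis $(t^{-k}e)_{k\geq1}$. We cancel the exponential in $e$ by putting
\[
v_k=\sum_{i=0}^{k-1}\frac{(\pi x)^i}{i!}\,t^{i-k}e\quad(k\geq1),\qquad v_0=0.
\]
This change of basis is tame, and its inverse is obtained by changing the sign of $\pi$. So $(v_k)_{k\geq1}$ is a $\dag$-basis. In $\sE/\sE_+$ we have $tv_k=v_{k-1}$ and $\tau v_k=(\gamma-k)v_k$. Therefore
\[
\Phi v_k=P_{k-1}v_{k-1}-Q_kv_k,\qquad\text{where }P_i=P(\gamma-i),\quad Q_i=Q(\gamma-i).
\]
This bidiagonal matrix has bounded entries in $K$, so it is tame. By hypothesis $Q_k\neq0$ for $k\geq1$, and the inverse matrix has the entries
\[
w_{lk}=-\frac{P_lP_{l+1}\cdots P_{k-1}}{Q_lQ_{l+1}\cdots Q_k}\qquad(1\leq l\leq k).
\]
Apply the first inequality of Lemma \ref{lem:products} to each $\delta=\alpha_1-\alpha_i$ with $i\geq2$, and the second to each $\delta=\alpha_1-\beta_j$. With $d=k-l$, we obtain
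\[
|w_{lk}|\leq\Big|\frac{d!}{\pi^{d+1}}\Big|^{m-1-n}\ \prod_{j=1}^n\ \max_{1\leq i\leq k}|\alpha_1-\beta_j-i|^{-1}.
\]
The first factor is bounded by a polynomial in $k$, by \eqref{eq:legendre}. The others are subexponential in $k$, by \NL. So the inverse matrix is tame as well. By Lemma \ref{lem:tame}, $(\Phi v_k)_{k\geq1}$ is a $\dag$-basis. Since $\Phi(\sum a_kv_k)=\sum a_k\Phi v_k$, this means that $\Phi$ is bijective.
\end{proof}

\section{Hypergeometric modules as multiplicative convolutions.}

\subsection{Main Theorem.}

\begin{theorem}\label{thm:main}
Let $\balpha\in\bZ_p^m$ and $\bbeta\in\bZ_p^n$.

\textup{(i)} If $m\geq1$ and $\alpha_1-\beta_j$ satisfies \NL{} for every $j$, then
\[
\sH_\pi(\alpha_2,\dots,\alpha_m;\bbeta)\ast\sH_\pi(\alpha_1;\emptyset)\cong\sH_\pi(\balpha;\bbeta).
\]

\textup{(ii)} If $n\geq1$ and $\alpha_i-\beta_1$ satisfies \NL{} for every $i$, then
\[
\sH_\pi(\balpha;\beta_2,\dots,\beta_n)\ast\sH_\pi(\emptyset;\beta_1)\cong\sH_\pi(\balpha;\bbeta).
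\]

The conditions \NL{} hold, in particular, if no $\alpha_i-\beta_j$ is an integer or a $p$-adic Liouville number.
\end{theorem}

\begin{proof}
(i) We use the notation of \ref{para:setting}. By Proposition \ref{prop:convolution}, the convolution is the complex $\Phi\colon\sE\to\sE$ in degrees $-1$ and $0$. By Lemma \ref{lem:polar}, it is quasi-isomorphic to its subcomplex $\Phi\colon\sE_+\to\sE_+$. By Lemma \ref{lem:series} (ii), $\sE_+$ is the free $\sD_X$-module on $e$. It remains to compute $\Phi(e)$.

We have $\tau e=(\gamma-\pi xt)e=\theta e$. Since $\tau$ is $\sD_X$-linear, it follows that $F(\tau)e=F(\theta)e$ for every polynomial $F$. Hence, by \eqref{eq:operators},
\[
-\pi x\,\Phi(e)=P(\tau)(\tau-\gamma)e+\pi xQ(\tau)e=\Hyp_\pi(\balpha;\bbeta)\,e.
\]
So on $\sE_+\cong\sD_X$ the map $\Phi$ is right multiplication by $(-\pi x)^{-1}\Hyp_\pi(\balpha;\bbeta)$. It is injective by Lemma \ref{lem:injective}, and its cokernel is $\sH_\pi(\balpha;\bbeta)$.

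(ii) Apply (i) to the parameters $(-\bbeta;-\balpha)$, with $(-1)^p\pi$ in place of $\pi$. The relevant differences are $(-\beta_1)-(-\alpha_i)=\alpha_i-\beta_1$. Then apply $\inv^*$ and use \ref{para:inversion}.
\end{proof}

\subsection{Complements.}

\begin{remark}\label{rem:shift}
The arXiv version of \cite{Mi22} states the two isomorphisms with a shift $[-1]$ on the convolution. If all modules are in degree zero and the operations are normalized as there and here, no shift can occur. Indeed, for $(m,n)=(1,0)$ the first factor is the delta module at $1$, which is the unit for $\ast$, and this is also the initial case of the induction in \cite{Mi22}. The printed formulas hold literally when each $\sH_\pi$ is placed in degree $-1$. They are then equivalent to ours, because $(\sM[1]\ast\sN[1])[-1]\cong(\sM\ast\sN)[1]$.
\end{remark}

\begin{remark}
Suppose that $(m,n)\neq(0,0)$ and that every $\alpha_i-\beta_j$ satisfies \NL. Repeated use of Theorem \ref{thm:main} writes $\sH_\pi(\balpha;\bbeta)$ as an iterated convolution of the rank one modules $\sH_\pi(\alpha_i;\emptyset)$ and $\sH_\pi(\emptyset;\beta_j)$. From this decomposition and Caro's stability results \cite{Ca18}, Miyatani deduces quasi-$\Sigma$-unipotence and overholonomicity under a stronger hypothesis on the parameters \cite[\S3.2]{Mi22}. That deduction is unchanged.
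\end{remark}

\end{document}
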